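\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Hm}{\mathcal H}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The Penrose inequality with singular sets of optimal dimension]{The Penrose inequality for metrics with singular sets of optimal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Riemannian Penrose inequality and its rigidity, in every dimension $n\ge3$, for metrics which are smooth outside a compact set $S$ and are either $L^\infty$ with $\Hm^{n-3+2/n}(S)=0$, or continuous with $\dim_{\Hm}S<n-2$, or $C^{0,\alpha}$ with $\Hm^{n-2+\alpha}(S)=0$. The set $S$ may meet the horizon. Counterexamples show that all three exponents are optimal. In particular, the critical codimension in the positive mass theorem for $L^\infty$ metrics is $3-\frac2n$, which answers a question of Khuri, Wang and Wang.
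\end{abstract}

\maketitle

\section{Introduction}

An asymptotically flat manifold with nonnegative scalar curvature has nonnegative ADM mass, by the positive mass theorem of Schoen--Yau \cite{SY1} and Witten \cite{Wi}. In the presence of a horizon, the Riemannian Penrose inequality bounds the mass from below in terms of its area. This is due to Huisken--Ilmanen \cite{HI} and Bray \cite{Br} for $n=3$, and to Bray--Lee \cite{BL} for $n\le7$. The restriction on the dimension was recently removed from the first theorem by Brendle--Wang \cite{BW}, following \cite{BHHSZ}, and from the second by Bi--Zhu \cite{BZ1}; see also \cite{OA}.

Suppose now that the metric is smooth, with nonnegative scalar curvature, only outside a compact set $S$. The positive mass theorem is known for corners satisfying a mean curvature condition \cite{Mi,McS}, and for Lipschitz and Sobolev metrics with small singular sets or nonnegative distributional curvature \cite{Le,LL,JSZ,LLS}. Lee--Tam \cite{LT} treated continuous metrics when $S$ has Minkowski codimension greater than two; see also \cite{BG}. For $L^\infty$ metrics, the setting of a conjecture of Schoen \cite{LiM}, Khuri--Wang--Wang \cite{KWW} proved that the mass is nonnegative if $\dim_{\Hm}S<n-3+\frac2n$. They obtained rigidity when the Minkowski dimension is at most $n-3+\frac1{n-1}$, and asked where the true threshold lies between $n-3+\frac2n$ and $n-2$. Related results for closed manifolds are in \cite{WWX,BZ2}.

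Less is known about the Penrose inequality. Corners are treated in \cite{MM,SWY,LuM,AKM}. Zhang \cite{Zh} proved the inequality and its rigidity for Lipschitz metrics when $n\le7$ and $S$ is disjoint from the horizon and has zero $(n-1)$-dimensional lower Minkowski content. Fogagnolo--Gatti--Pluda \cite{FGP} proved an isoperimetric Penrose inequality, without rigidity, for continuous metrics with weakly nonnegative scalar curvature on $3$-manifolds with $H_2=0$ and connected horizon.

In this paper we find the optimal dimension of $S$ at each level of regularity from $L^\infty$ to Lipschitz. An \emph{$L^\infty$ metric} is a measurable metric uniformly equivalent to a complete smooth one.

\begin{definition}\label{adm}
A set $S$ is \emph{admissible} for an $L^\infty$ metric $g$ if it is a finite disjoint union of compact sets $S^k$, each of one of the following types:
\begin{enumerate}
\item[(A)] $\Hm^{n-3+2/n}(S^k)=0$;
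\item[(B)] $g$ is continuous near $S^k$, and $\dim_{\Hm}S^k<n-2$;
\item[(C)] $g$ is $C^{0,\alpha}$ near $S^k$ for some $\alpha\in(0,1]$, and $\Hm^{n-2+\alpha}(S^k)=0$.
\end{enumerate}
\end{definition}

In all cases $\Hm^{n-1}(S)=0$, so areas are well defined. Let $M$ have compact boundary $\Sigma$. A bounded set $E\subset M$ of finite perimeter determines a hypersurface enclosing $\Sigma$, of area
\[
\mathcal A_g(E)=|\partial^*E\setminus\Sigma|_g+|\Sigma\setminus\partial^*E|_g .
\]
Put $A(g)=\inf_E\mathcal A_g(E)$. We call $\Sigma$ \emph{outer-minimizing} if $A(g)=|\Sigma|_g$, and \emph{strictly outer-minimizing} if $\mathcal A_g(E)>|\Sigma|_g$ whenever $E$ has positive volume. The mean curvature of a boundary is $H=\operatorname{div}\nu$, with $\nu$ pointing into the manifold. Our main theorem is the following.

\begin{theorem}\label{main}
Let $M^n$, $n\ge3$, be a smooth manifold with one end and compact boundary $\Sigma\ne\emptyset$. Let $g$ be an asymptotically flat $L^\infty$ metric on $M$, smooth outside an admissible set $S$. Suppose that $R_g\ge0$ on $M\setminus S$ and $H\le0$ on $\Sigma\setminus S$. Then
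\begin{equation}\label{PI}
m(g)\ge\frac12\left(\frac{A(g)}{\omega_{n-1}}\right)^{\frac{n-2}{n-1}},
\end{equation}
where $\omega_{n-1}$ is the area of the unit sphere.

If $\Sigma$ is strictly outer-minimizing and equality holds, then there is a bi-Lipschitz homeomorphism from $M$ onto the Schwarzschild exterior $(\mathbb M_m,g_m)$ of mass $m=m(g)$ which is a smooth isometry on $M\setminus S$. If $g$ is Lipschitz, this map is a $C^{1,1}$ diffeomorphism.
\end{theorem}

None of the three exponents can be raised.

\begin{theorem}\label{sharp}
Let $n\ge3$ and $M=\R^n\setminus B_1$. In each of the following cases there is an asymptotically flat $L^\infty$ metric $g$, smooth with $R_g\ge0$ outside a compact set $S\subset M\setminus\Sigma$, for which $\Sigma$ is minimal and strictly outer-minimizing and \eqref{PI} fails.
\begin{enumerate}
\item[(A$'$)] $S$ has Hausdorff and Minkowski dimension less than any prescribed number $d>n-3+\frac2n$.
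\item[(B$'$)] $g$ is continuous and $\Hm^{n-2}(S)=0$.
\item[(C$'$)] $g$ is $C^{0,\alpha}$. Here $S$ is any prescribed compact set with $\Hm^{n-2+\alpha}(S)>0$ if $0<\alpha<1$, and any prescribed closed hypersurface if $\alpha=1$.
\end{enumerate}
In cases {\rm(A$'$)} and {\rm(B$'$)} there are also such metrics on $\R^n$ with negative mass.
\end{theorem}

\begin{remark}
The setting of \cite{Zh} falls under type (C) with $\alpha=1$, since zero lower Minkowski content implies zero Hausdorff measure. The exponent $n-2+\alpha$ is the one in Carleson's removability theorem for harmonic functions \cite{Ca}.
\end{remark}

\begin{remark}
Case (A$'$) answers the question of \cite{KWW}. Theorem \ref{PMT} below extends both their inequality and their rigidity theorem to $\Hm^{n-3+2/n}(S)=0$. For $L^\infty$ metrics we do not decide the borderline case in which $S$ has dimension exactly $n-3+\frac2n$ and positive measure.
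\end{remark}

For types (B) and (C) we smooth the metric by the Ricci flow, as in \cite{McS,ST,LT,Zh}, and use space-time cutoffs adapted to a Hausdorff cover. The main difficulty is type (A), where no such smoothing is available. There we hide $S$ behind a new horizon. We enclose it in one of Gromov's $\mu$-bubbles, weighted by a power of a Green potential. The use of such potentials comes from \cite{BHHSZ,KWW}, and the construction is related to the shielding principle of \cite{LUY}. We use neither the second variation nor dimension descent. Instead, the minimizing property gives a trace inequality, whose constant is just good enough to make the mean curvature negative by a conformal change that is small away from $S$. For rigidity we follow Bray's mass-capacity argument, as in \cite{LuM,Zh}, and prove flatness with minimal graphs in place of harmonic functions.

\textbf{Organization:} Section 2 contains the approximation of singular metrics and a singular positive mass theorem. Sections 3 and 4 prove the inequality part and the rigidity part of Theorem \ref{main}. Section 5 proves Theorem \ref{sharp}.

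\section{A singular positive mass theorem}

Manifolds are connected. \emph{Asymptotically flat} means that outside a compact set there are finitely many ends, on which $g$ is smooth, $R_g$ is integrable, and $g_{ij}-\delta_{ij}=O_2(r^{-\tau})$ with $r=|x|$ and $\tau>\frac{n-2}2$. Balls are taken in a smooth background metric $h$. Since we shall double $M$, we allow a corner.

\begin{definition}\label{sing}
A \emph{singular manifold} $(N,g,S,\Sigma)$ consists of a manifold $N$ without boundary, an asymptotically flat $L^\infty$ metric $g$, an admissible set $S$, and a closed, possibly empty, hypersurface $\Sigma$ with a two-sided collar $(x,t)$, such that:
\begin{enumerate}
\item on $N\setminus S$ the metric is continuous, smooth off $\Sigma$, and smooth up to $\Sigma$ from each side;
\item $R_g\ge0$ off $S\cup\Sigma$, and $H_+\le H_-$ on $\Sigma\setminus S$. Here $H_\pm$ is computed from the side $\pm t>0$, with the normal pointing towards increasing $t$.
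\end{enumerate}
\end{definition}

\begin{theorem}\label{PMT}
Let $(N,g,S,\Sigma)$ be a singular manifold with one end. Then $m(g)\ge0$.

Suppose $m(g)=0$. Then $\Ric_g=0$ off $S\cup\Sigma$, and the unbounded component $O$ of $N\setminus(S\cup\Sigma)$ admits a local isometry $F:O\to\R^n$ such that $F-x\to0$ in $C^1$ at infinity, in suitable asymptotically flat coordinates. If also $\Sigma=\emptyset$, then $F$ extends to a bi-Lipschitz homeomorphism $N\to\R^n$.
\end{theorem}

We use the smooth theorems in the following form. For $n\ge8$ they rest on the preprints \cite{BW,BZ1}.

\begin{theorem}[\cite{SY1,BW,BL,BZ1}]\label{smooth}
Let $(X^n,g)$, $n\ge3$, be smooth, complete and asymptotically flat, with $R_g\ge0$.
\begin{enumerate}
\item If $\partial X=\emptyset$, every end has nonnegative mass.
\item If $X$ has one end, and $\partial X$ is compact and nonempty with $H<0$, then \eqref{PI} holds.
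\end{enumerate}
\end{theorem}

In \cite[Theorem 1.2]{BZ1} the inequality is stated for a compact almost-minimizing boundary which is its own outermost minimizing enclosure, has minimal regular part, and across which $g$ extends in $C^{2,\alpha}$. To obtain (2), apply this outside the outermost minimizing enclosure of $\partial X$, which has area $A(g)$ and is disjoint from $\partial X$ because $H<0$.

Most of this section is devoted to the following approximation.

\begin{lemma}\label{approx}
Let $(N,g,S,\Sigma)$ be a singular manifold. There are smooth closed domains $N_j\subset N$, with compact and possibly empty boundary, and smooth complete metrics $g_j$ on $N_j$, such that:
\begin{enumerate}
\item $R_{g_j}\ge0$, and $H<0$ on $\partial N_j$;
\item every neighborhood of $S$ contains $N\setminus N_j$ for large $j$;
\item $g_j\to g$ in $C^0_{\rm loc}(N\setminus S)$ and in $C^\infty_{\rm loc}(N\setminus(S\cup\Sigma))$;
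\item outside a fixed compact set, $g_j=u_j^{4/(n-2)}g$, where $u_j$ is $g$-harmonic, tends to $1$ at infinity, and converges uniformly to $1$. In particular the masses converge.
\end{enumerate}
\end{lemma}

We record some standard facts. A closed set $S$ with $\Hm^{n-1}(S)=0$ does not disconnect, and a map with bounded derivative off $S$ extends to a Lipschitz map. If $S$ is compact and $\Hm^{n-p}(S)=0$, $p\in\{1,2\}$, there are smooth functions $0\le\eta\le1$ with
\begin{equation}\label{eta}
\eta=0\text{ near }S,\quad \eta=1\text{ outside a given neighborhood of }S,\quad \int|\nabla\eta|^p\text{ arbitrarily small}.
\end{equation}
Put $a=\frac{4(n-1)}{n-2}$ and $\beta=\frac n{n-2}$. The metric $u^{4/(n-2)}g$ has scalar and mean curvature
\begin{equation}\label{conf}
u^{-\frac{n+2}{n-2}}(-a\Delta u+R_gu),\qquad u^{-\beta}\big(Hu+(1+\beta)\partial_\nu u\big).
\end{equation}
If $f$ is supported in a fixed compact set, smooth off $S$, and small in $L^{2n}$, then
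\begin{equation}\label{corr}
-a\Delta u=fu,\qquad u\to1\text{ at infinity},
\end{equation}
has a weak solution with $\|u-1\|_\infty\le C\|f\|_{L^{2n}}$. It is continuous, is $C^{1,\theta}$ for some $\theta>0$ where $g$ is H\"older continuous, and is smooth off $S\cup\Sigma$ and up to $\Sigma\setminus S$ from each side. So the conformal change by $u$ preserves the type of each $S^k$ and the corner condition. It changes the sum of the masses by $\frac1{2(n-1)\omega_{n-1}}\int fu$. If $R_g\ge-f$, it makes the scalar curvature nonnegative; we call this a \emph{conformal correction}.

\textbf{Organization of this section:} Subsection 2.1 removes the corner, and Subsection 2.2 removes the sets of types (B) and (C). Subsection 2.3 treats type (A) and completes the proof of Lemma \ref{approx}. Subsection 2.4 proves Theorem \ref{PMT}.

\subsection{Approximation near the corner}

Since $\Sigma\setminus S$ need not be compact, we use a version of Miao's smoothing \cite{Mi} with variable width.

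\begin{lemma}\label{corner}
There are singular manifolds $(N,g_j,S,\emptyset)$ satisfying {\rm(3)} and {\rm(4)} of Lemma \ref{approx}.
\end{lemma}

\begin{proof}
Let $k(x)$ be half the jump of $\partial_tg$ across $\Sigma\setminus S$. Then $g-|t|k$ is locally $C^{1,1}$ near $\Sigma\setminus S$. The corner condition says that $\tr_{\gamma}k^\top\le0$, where $\gamma$ is the metric of $\Sigma$ and $k^\top$ is the tangential part of $k$.

Choose $\psi\ge0$, supported in $[-1,1]$, with $|t|+\psi(t)$ smooth and convex. Let $\{\chi_i\}$ be a locally finite partition of unity on $\Sigma\setminus S$ with compact supports. For small $\delta_i>0$ tending to zero, set
\[
s=|t|+\sum_i\chi_i(x)\delta_i\psi(t/\delta_i),\qquad g'=g+(s-|t|)k .
\]
Then $g'$ is locally $C^{1,1}$ on $N\setminus S$. On $Q_i=\supp\chi_i\times[-\delta_i,\delta_i]$ the following bounds hold, with constants depending on $i$ but not on the widths. All derivatives of $s$ of order at most two, except $s_{tt}$, are bounded, and $0\le s_{tt}\le C/|t|$. Hence
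\[
R_{g'}=-(g')^{tt}s_{tt}\tr_{\gamma'}k^\top+O(1),\qquad \gamma'=\gamma+sk^\top+O(|t|),
\]
where $\gamma'$ is the metric induced on the $t$-slice. The function $s\mapsto\tr_{\gamma+sk^\top}k^\top$ is nonincreasing, so $\tr_{\gamma'}k^\top\le C|t|$. Thus $R_{g'}\ge-C_i$ on $Q_i$, and $\|(R_{g'})_-\|_{L^{2n}}$ can be made arbitrarily small.

Each summand of $g'-g$ can be made arbitrarily small in $C^{0,\alpha}$ for $\alpha<1$. Where $g$ is Lipschitz, $k$ is bounded, so $\partial_t(g'-g)$ is bounded, and the tangential derivatives can be made small. So the types of the $S^k$ are preserved. Now mollify $g'$ near $\Sigma\setminus S$ using a locally finite partition of unity, with errors that are summably small in $W^{2,2n}$, and hence in $C^1$. This gives a metric smooth off $S$, of the same types, with $R\ge-f$, where $f$ is smooth off $S$, supported close to $\Sigma$, and small in $L^{2n}$. A conformal correction completes the proof.
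\end{proof}

\subsection{Estimates on the Ricci flow}

Let $g$ be a continuous metric on a closed manifold $X$, smooth off a compact set $S$. If $h$ is smooth and sufficiently $C^0$-close to $g$, Simon \cite{Si} constructs a smooth solution of the $h$-flow
\[
\partial_tg=-2\Ric+\mathcal L_Wg,\qquad W^k=g^{pq}(\Gamma^k_{pq}-\tilde\Gamma^k_{pq}),\qquad 0<t\le T,
\]
with $|\tilde\nabla^kg(t)|\le C_kt^{-k/2}$. Tildes refer to $h$. As $t\to0$, $g(t)\to g$ uniformly, and smoothly on compact subsets of $X\setminus S$; see also \cite[Proposition 2.3]{LT}.

\begin{lemma}\label{flow}
If $S$ is of type {\rm(B)} or {\rm(C)}, and $R_g\ge-K$ off $S$ with $K\ge0$, then $R_{g(t)}\ge-K$ for small $t>0$.
\end{lemma}

\begin{proof}
We first show that, uniformly on $X$,
\begin{equation}\label{Rbound}
|R_{g(t)}|=o(t^{-1})\ \text{ in case (B)},\qquad |R_{g(t)}|\le Ct^{\alpha/2-1}\ \text{ in case (C)}.
\end{equation}
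In a chart about $x_0$ put $e=g(x,t)-g(x_0,0)$ and $L=\partial_t-g^{pq}\partial_p\partial_q$. Then $Le$ is a quadratic polynomial in $\partial e$, with coefficients smooth in $(x,g)$. Rescale $B_{\sqrt t}(x_0)\times[t/2,t]$ to unit size. By Simon's bounds, $e$ then solves a linear parabolic system with uniformly smooth coefficients and source $O(t)$. Interior estimates give $t|R(x_0,t)|\le C(\sup|e|+t)$, the supremum being over this cylinder. This proves \eqref{Rbound} in case (B). In case (C), $|e|$ is small on a cylinder of fixed size, so there
\[
L|e|^2\le-c|\partial e|^2+C|e|(1+|\partial e|^2)\le C .
\]
Comparison with $C_1(|x-x_0|^2+C_2t)^\alpha$, for large $C_2$ and $C_1$, gives $|e|\le C(|x-x_0|^2+t)^{\alpha/2}$, and \eqref{Rbound} follows.

The function $v=(R+K)_-\le|R|$ satisfies $\partial_tv\le\Delta v+W\cdot\nabla v$ weakly, and $\partial_td\mu=(\operatorname{div}W-R)d\mu$. So for $\zeta\ge0$,
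\begin{equation}\label{dv}
\frac d{dt}\int v\zeta\le\int v(P\zeta-R\zeta),\qquad P=\partial_t+\Delta-W\cdot\nabla .
\end{equation}
Cover $S$ by finitely many small balls $B_{r_i}(x_i)$. Let $\xi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put
\[
\zeta_i=1-\xi\Big(\frac{d_h(x,x_i)-\Lambda\sqrt t}{r_i}\Big)\,\xi\Big(\frac t{r_i^2}\Big).
\]
Then $\zeta_i=1$ outside $Q_i=B_{Cr_i}(x_i)\times[0,2r_i^2]$. We have $P=\partial_t+g^{pq}\tilde\nabla_p\tilde\nabla_q-2W\cdot\nabla$ and $|W|\le Ct^{-1/2}$. For a large fixed $\Lambda$, the term coming from $\partial_t(\Lambda\sqrt t)$ is negative and absorbs the drift term. Hence $P\zeta_i+|\nabla\zeta_i|^2\le Cr_i^{-2}$. The singular part of the Laplacian of a minimum of smooth functions is nonpositive, so $\zeta=\min_i\zeta_i^4$ satisfies, as a distribution,
\[
P\zeta\le C\zeta^{1/2}q,\qquad q=\max_ir_i^{-2}\mathbf 1_{Q_i}.
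\]
For small $t$, $\zeta$ vanishes on a fixed neighborhood of $S$. So $\int v\zeta=O(t)$ as $t\to0$.

In case (C), \eqref{Rbound}, \eqref{dv} and Gronwall's inequality give
\[
\int v\zeta\,d\mu_t\le C\int_0^T\!\!\int s^{\alpha/2-1}q\,d\mu_s\,ds\le C\sum r_i^{n-2+\alpha}.
\]
In case (B), choose $\sigma\in(0,\frac12)$ with $\Hm^{n-2-2\sigma}(S)=0$, and decrease $T$ so that $|R|\le\sigma/(2t)$. Then $-R-\sigma/t\le-v$, and
\[
\frac d{dt}\Big(t^{-\sigma}\!\int v\zeta\Big)\le t^{-\sigma}\!\int\big(Cv\zeta^{1/2}q-v^2\zeta\big)\le Ct^{-\sigma}\!\int q^2 .
\]
Thus $\int v\zeta\,d\mu_t\le C\sum r_i^{n-2-2\sigma}$. In both cases $C$ is independent of the cover, and $\zeta=1$ for $t\ge2\max r_i^2$. Refining the cover gives $v=0$.
\end{proof}

\begin{lemma}\label{BC}
Let $(N,g,S,\emptyset)$ be a singular manifold, and let $S_A$ be the union of the $S^k$ of type {\rm(A)}. There are singular manifolds $(N,g_j,S_A,\emptyset)$ satisfying {\rm(3)} and {\rm(4)} of Lemma \ref{approx}.
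\end{lemma}

\begin{proof}
Let $S^k$ be of type (B) or (C). Embed a neighborhood of $S^k$ in a closed manifold, and extend $g$ smoothly. Then $R\ge-K$ off $S^k$ for some $K\ge0$, and Lemma \ref{flow} applies. Let $\chi$ be a cutoff equal to $1$ near $S^k$. For small $t$, the metric $g+\chi(g(t)-g)$ on $N$ is smooth near $S^k$ and has $R\ge-K-1$ on $\supp\chi$. Since $\supp\chi$ can have arbitrarily small volume, a conformal correction completes the proof.
\end{proof}

\subsection{Enclosing the singular set}

In this subsection $\Sigma=\emptyset$, $S\neq\emptyset$ and $\Hm^{d_n}(S)=0$, where $d_n=n-3+\frac2n$. This exponent enters through the identity
\begin{equation}\label{crit}
\beta(n-2-d_n)=1 .
\end{equation}
Fix a smooth compact domain $N_0$ with $S$ in its interior, and a cutoff $0\le\chi\le1$ supported in that interior and equal to $1$ near $S$. Put $K=\supp\nabla\chi$. Every compact subset of $N\setminus S$ lies in an \emph{exterior domain} $D$, that is, a connected smooth closed domain in $N\setminus S$ with bounded complement. For $v$ vanishing at infinity,
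\begin{equation}\label{sob}
\|v\|_{L^{2n/(n-2)}(D)}\le C_D\|\nabla v\|_{L^2(D)} .
\end{equation}

Let $\lambda>0$ be small. Given $\Lambda>0$, cover $S$ by finitely many balls $B_{r_i}(x_i)$ with $x_i\in S$, $r_i<\lambda$ and $\Lambda\sum r_i^{d_n}<\lambda$. Choose smooth $\chi_i$ with $\mathbf 1_{B_{r_i}(x_i)}\le\chi_i\le\mathbf 1_{B_{2r_i}(x_i)}$. Fix $0\le\sigma_0\in C_c^\infty(N)$, positive on $N_0$, and define
\[
-\Delta G=\sigma:=\lambda\sigma_0+\Lambda\sum r_i^{d_n-n}\chi_i,\qquad G\to1\text{ at infinity},\qquad\rho=G^\beta .
\]
The function $G\ge1$ is bounded and continuous. On compact sets the Green function of $g$ is comparable to $d_h^{2-n}$ \cite{LSW}, so $G\ge c\Lambda r_i^{d_n+2-n}$ on $B_{3r_i}(x_i)$. We take $\Lambda$ with $(c\Lambda)^\beta=\lambda^{-2}$. By \eqref{crit},
\begin{equation}\label{big}
\lambda r_i\rho\ge\lambda^{-1}\quad\text{on }B_{3r_i}(x_i).
\end{equation}
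On the other hand $\int\sigma\le C\lambda$. So as $\lambda\to0$, $G\to1$ smoothly on compact subsets of $N\setminus S$.

\begin{lemma}\label{trace}
For small $\lambda$ and every $\epsilon\in(0,1)$, there is a compact set $U\supset\bigcup B_{r_i}(x_i)$ with smooth boundary and outer normal $\nu$ such that, for all smooth $u$,
\begin{equation}\label{tr}
\int_{\partial U}(H+\partial_\nu\log\rho)u^2\le(1+\epsilon)\int_{N_0\setminus U}|\nabla u|^2+C\lambda\int_Ku^2 .
\end{equation}
Here $C$ is independent of $\lambda$ and $\epsilon$. Any given neighborhood of $S$ contains $U$ once $\lambda$ is small.
\end{lemma}

\begin{proof}
Let $U$ be the largest minimizer of
\[
\mathcal F(E)=\int_{\partial^*E}\rho-\lambda\int_E\rho^2,\qquad E\subset N_0 .
\]
It exists because the first term is a perimeter in the open set $N\setminus S$, comparable to the $h$-perimeter, and because unions of minimizers are minimizers.

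We use the standard theory of almost-minimizing boundaries in a smooth metric \cite{Mag}. They satisfy density estimates, and their singular sets are closed, empty for $n\le7$, and of dimension at most $n-8$ otherwise. Under convergence with uniform constants, a limit of singular points is singular. A boundary point touched by a ball from one side is regular.

\emph{Step 1: $U$ contains each $B_{r_i}(x_i)$.} Rescale so that $r_i=1$ and $\inf_{B_3}\rho=1$. By \eqref{big}, this replaces $\lambda$ in $\mathcal F$ by some $L\ge\lambda^{-1}$. Put $y(s)=|B_s\setminus U|$ and $z(s)=\int_{B_s\setminus U}\rho$, and suppose $z(1)>0$. Comparing $U$ with $U\cup B_s$ gives, for almost every $s\in(1,3)$,
\[
\int_{\partial^*U\cap B_s}\rho+L\int_{B_s\setminus U}\rho^2\le Cz'(s).
\]
The isoperimetric and Cauchy--Schwarz inequalities now give $y^{(n-1)/n}\le Cz'$ and $Lz^2/y\le Cz'$. Since $y\le C$, integrating the second inequality over $[2,3]$ gives $z(2)\le C/L$. Eliminating $y$ between the two gives $z'\ge cz^{(2n-2)/(2n-1)}$, and integrating over $[1,2]$ gives $z(2)\ge c$. This is a contradiction for small $\lambda$.

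\emph{Step 2: $U$ is close to $S$.} Since $\Hm^{n-1}(S)=0$, $S$ has neighborhoods $W$ of arbitrarily small volume and perimeter. For small $\lambda$ we have $\rho\le2$ on $N_0\setminus W$, and comparison with $U\cap W$ gives
\[
|\partial^*(U\setminus W)|\le C|\partial W|+C\lambda|U\setminus W| .
\]
Subsets of $N_0$ satisfy $|E|\le C|\partial^*E|$, so $|U\setminus W|\le C|\partial W|$. Thus $|U|\to0$ as $\lambda\to0$. Away from $S$ the lower volume density estimate for $U$ is uniform in $\lambda$. So $U$, taken closed, eventually lies in any neighborhood of $S$. In particular $\chi=1$ near $U$. The boundary $\partial U$ is almost-minimizing and disjoint from $S$, and $H+\partial_\nu\log\rho=\lambda\rho$ on its regular part.

\emph{Step 3: the trace inequality.} Let $f\ge0$ be Lipschitz and supported in $N_0$. Compare $U$ with $U\cup\{f>s\}$ and integrate in $s$. The coarea formula gives
\begin{equation}\label{coarea}
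\int_{\partial^*U}\rho f\le\int_{N_0\setminus U}\big(\rho|\nabla f|-\lambda\rho^2f\big).
\end{equation}
Take $f=\lambda\chi^2u^2$. Since $2\lambda\rho|u||\nabla u|-\lambda^2\rho^2u^2\le|\nabla u|^2$, we obtain
\begin{equation}\label{tr0}
\lambda\int_{\partial^*U}\rho u^2\le\int_{N_0\setminus U}|\nabla u|^2+C\lambda\int_Ku^2 .
\end{equation}
This proves the lemma if $\partial U$ is smooth, and in particular if $n\le7$.

\emph{Step 4: moving the singularities to where the mean curvature is negative.} From now on $\lambda$ and $\rho$ are fixed, and constants $C'$ may depend on them. Distances, Hessians and mean curvatures $H_\gamma$ refer to $\gamma=\rho^{2/(n-1)}g$. Thus
\[
H_\gamma=\rho^{-1/(n-1)}(H+\partial_\nu\log\rho),
\]
and $H_\gamma=b:=\lambda\rho^{(n-2)/(n-1)}>0$ on the regular part of $\partial U$.

Let $d$ be the distance to $U$, and $U_t=\{d\le t\}$. If $d(q)>0$ is small, any nearest point $p\in\partial U$ is regular. By the Riccati equation, the distance to a slightly bent piece of $\partial U$ through $p$ is a smooth upper support function $\tilde d$ for $d$ at $q$, with
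\begin{equation}\label{ricc}
|\nabla\tilde d|\equiv1,\qquad\Delta\tilde d(q)\le H_\gamma(p)+C'd(q),\qquad\nabla^2\tilde d(q)\le C'/d(q).
\end{equation}
Choose $0<s\ll t\ll T\ll1$, in the order $T,t,s$, and a smooth function $-1\le\kappa\le1+\epsilon$ such that
\[
\kappa=1+\epsilon\text{ on }U_t,\quad\kappa=-1\text{ on }U_T\setminus U_{t+s},\quad\kappa\le1\text{ off }U_T,\quad\kappa=1\text{ off }U_{2T}.
\]
Let $V$ minimize $\int_{\partial^*E}\rho-\lambda\int_{E\setminus U}\kappa\rho^2$ among sets with $U_{t/2}\subset E\subset N_0$. It has three properties.

First, $U_t\subset V$. Otherwise, let $q$ minimize $d$ on the support of $\mathbf 1_{N\setminus V}$. Then $\{\tilde d<d(q)\}$ touches $\partial V$ from inside at $q$, with mean curvature at most $b+C't<\kappa b$. This contradicts the maximum principle, as outward variations of $V$ are allowed.

Second, $V\subset U_{T/2}$ for small $t$, uniformly in $s<t$. Indeed, $U$ has neighborhoods whose volume and perimeter are arbitrarily close to those of $U$: cover the singular set by small balls, and push the rest of $\partial U$ outwards. These are competitors for small $t$. Since $\kappa\le1$ off $U_{2t}$, every limit of $V$ as $t\to0$ minimizes $\mathcal F$ and contains $U$, hence equals $U$. The density estimate gives the claim. So $\partial V$ touches neither obstacle. It is almost-minimizing uniformly in $s$, and $H_\gamma=\kappa b$ on its regular part.

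Third, for small $s$ the compact set $\Gamma=\partial V\cap U_{t+s}$ consists of regular points. Otherwise, as $s\to0$, we obtain an almost-minimizer which contains $U_t$ and has a singular point on $\partial U_t$. But each point of $\partial U_t$ is touched by a ball contained in $U_t$.

Thus $H_\gamma\le(1+\epsilon)b$ at all regular points of $\partial V$, and $H_\gamma=-b$ at those outside $\Gamma$.

Inequality \eqref{coarea} holds for $V$, with $\kappa\rho^2$ in place of $\rho^2$. Outside $V$, we have $\kappa=1$ except on $Y=U_{2T}\setminus V$, and $|Y|\to0$ with $T$. The Sobolev inequality for the $BV$ function $f\mathbf 1_{N\setminus V}$ therefore gives
\[
\|f\|_{L^{n/(n-1)}(N\setminus V)}\le C'\int_{N\setminus V}|\nabla f|+C'\int_Yf,
\]
and the last term can be absorbed for small $T$. Taking $f=|\chi u|^{2(n-1)/(n-2)}$ and using H\"older's inequality, we find $\int_Yu^2\le C'|Y|^{2/n}\int_{N\setminus V}|\nabla(\chi u)|^2$. Repeating Step 3 for $V$ produces only the extra term $C'\int_Yu^2$. Hence, for small $T$,
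\begin{equation}\label{trV}
\lambda\int_{\partial^*V}\rho u^2\le(1+\epsilon)\int_{N_0\setminus V}|\nabla u|^2+C\lambda\int_Ku^2 .
\end{equation}
By truncation, and by \eqref{eta} applied to the singular set of $\partial V$, this extends to all $u\in H^1_{\rm loc}(N_0\setminus V)$ of finite energy.

\emph{Step 5: smoothing.} We round off $\partial V$ where $H_\gamma<0$; compare \cite{Gr}. Call a locally semiconcave function \emph{$(n-1)$-concave} if the trace of its Hessian on every hyperplane is negative, locally uniformly almost everywhere. This condition is open and convex in the $2$-jet. It is preserved by mollification in a chart at a small scale, and by regularized minima. So Richberg's patching argument approximates such a function uniformly by smooth ones, without changing it near a closed set near which it is already smooth; compare \cite{Wu}. Regular level sets of a smooth $(n-1)$-concave function have negative mean curvature in the direction of the gradient.

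Now let $d$ be the distance to $V$. Choose a compact smooth domain $\Gamma'$ in the regular part of $\partial V$, with $\Gamma$ in its interior. For small $\tau$, $d$ is smooth near the part of the shell $\{\tau<d<3\tau\}$ lying over $\Gamma'$. At points of the shell not lying over $\Gamma$, \eqref{ricc} gives $\Delta\tilde d\le-c<0$. For a unit vector $e=\cos\theta\,\nabla\tilde d+\sin\theta\,e'$, with $e'$ a unit vector orthogonal to $\nabla\tilde d$, we have
\[
\tr_{e^\perp}\big(\nabla^2\tilde d-L\,\nabla\tilde d\otimes\nabla\tilde d\big)=\cos^2\theta\,\Delta\tilde d+\sin^2\theta\,\big(\Delta\tilde d-\nabla^2\tilde d(e',e')-L\big)\le-c
\]
if $L\ge c+nC'/\tau$. So $-\exp(-Ld)$ is $(n-1)$-concave at these points. Smooth it without changing it over $\Gamma'$, and take a regular level set close to $\{d=2\tau\}$. This bounds a smooth compact set $V^\tau$ with $V\subset V^\tau\subset\{d\le3\tau\}$. Over $\Gamma'$ its boundary is a parallel hypersurface $\Gamma^\tau$, on which $H+\partial_\nu\log\rho\le(1+2\epsilon)\lambda\rho$. On the rest of the boundary this quantity is negative.

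We claim that for small $\tau$ and all $u$,
\[
\lambda\int_{\Gamma^\tau}\rho u^2\le(1+\epsilon)\Big((1+\epsilon)\int_{N_0\setminus V^\tau}|\nabla u|^2+C\lambda\int_Ku^2\Big).
\]
If not, take counterexamples with $\tau\to0$ and left side equal to $1$. By the Poincar\'e inequality they are bounded in $H^1$ on the collar over $\Gamma'$, and locally on each component of $N_0\setminus V$ adjacent to $\Gamma'$. Take a weak limit, and set it equal to zero on the other components. The trace on $\Gamma'$ is compact, so the limit contradicts \eqref{trV}. After renaming $\epsilon$, the set $V^\tau$ satisfies the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{approx}]
By Lemmas \ref{corner} and \ref{BC} and a diagonal argument, we may assume the setting of this subsection. Let $U$ be given by Lemma \ref{trace}, and let $\Omega$ be the closure of the component of $N\setminus U$ containing the ends. Any exterior domain lies in $\Omega$ for small $\lambda$. Put $Z=\nabla\log G$, and for $u\in C^\infty_c(\Omega)$, not necessarily zero on $\partial\Omega$, define
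\[
Q(u)=(1+\beta)\int_\Omega|\nabla u|^2-\int_{\partial\Omega}(H+\delta)u^2,\qquad
I(u)=\int_\Omega\Big(|\nabla u-uZ|^2+\frac\sigma Gu^2\Big).
\]
Note that $|\nabla u-uZ|=G|\nabla(u/G)|$. For fixed $G$ and $\Omega$, the norm $I^{1/2}$ is equivalent to the Dirichlet norm. Since $\operatorname{div}Z=-\sigma/G-|Z|^2$, integrating $\operatorname{div}(u^2Z)$ gives
\[
Q(u)=\beta I(u)+\Big(\int_\Omega|\nabla u|^2-\int_{\partial\Omega}(H+\partial_\nu\log\rho)u^2\Big)-\delta\int_{\partial\Omega}u^2 .
\]
By \eqref{tr},
\[
Q(u)\ge\beta I(u)-C\lambda\int_Ku^2-\epsilon\int_{\Omega\cap N_0}|\nabla u|^2-\delta\int_{\partial\Omega}u^2 .
\]
By \eqref{sob}, $\int_Ku^2\le CI(u)$ uniformly in $\lambda$. Since $\sigma>0$ on $N_0$ and $Z$ is bounded outside $\bigcup B_{r_i}(x_i)$, we have $\int_{\Omega\cap N_0}|\nabla u|^2\le C_\lambda I(u)$ uniformly in $\epsilon$. Choosing $\lambda$, then $\epsilon$, then $\delta>0$ small, we obtain $Q\ge\frac12I$.

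Hence there is a unique finite energy solution of
\[
\Delta u=0\text{ in }\Omega,\qquad(1+\beta)\partial_\nu u+(H+\delta)u=0\text{ on }\partial\Omega,\qquad u\to1\text{ at infinity}.
\]
Testing with $u_-$ gives $Q(u_-)=0$, so $u\ge0$. The strong maximum principle and Hopf's lemma give $u>0$. By \eqref{conf}, the metric $u^{4/(n-2)}g$ on $\Omega$ has $R\ge0$ and $H<0$.

It remains to show that $u\to1$ as $\lambda\to0$. Fix an exterior domain $D$, and take $\eta$ as in \eqref{eta} with $p=2$ and $\eta=1$ on $D$. For small $\lambda$, $\eta$ vanishes near $U$, and $z=u-\eta$ satisfies
\[
\tfrac12I(z)\le Q(z)=-(1+\beta)\int\nabla\eta\cdot\nabla z\le(1+\beta)\big(\|\nabla\eta\|_{L^2}+o(1)\big)I(z)^{1/2}.
\]
Here we wrote $\nabla z=(\nabla z-zZ)+zZ$, and used \eqref{sob} and the fact that $Z\to0$ on $\supp\nabla\eta$. Therefore
\[
\limsup_{\lambda\to0}\|(u-1)/G\|_{L^{2n/(n-2)}(D)}\le C_D\|\nabla\eta\|_{L^2},
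\]
and the right side is arbitrarily small. Elliptic estimates and the maximum principle give (3) and (4).
\end{proof}

\subsection{Proof of Theorem \ref{PMT}}

We need an extension lemma.

\begin{lemma}\label{ext}
Let $X$ have one end and compact, possibly empty, boundary. Let $g$ be an asymptotically flat $L^\infty$ metric, smooth off a compact set $S$ with $\Hm^{n-1}(S)=0$. Let $D$ be $\R^n$ or the complement of a closed ball. Suppose that $F:X\to\overline D$ is Lipschitz, maps $\partial X$ into $\partial D$, restricts to a local isometry $X\setminus(S\cup\partial X)\to D$, and that $F-x$ tends to a constant in $C^1$ at infinity. Then $F$ is a bi-Lipschitz homeomorphism.
\end{lemma}

\begin{proof}
The compact set $F(S)$ is $\Hm^{n-1}$-null, so $D'=D\setminus F(S)$ is connected. The map $F:F^{-1}(D')\to D'$ is a proper local diffeomorphism, hence a covering. It has one sheet, as one sees near infinity. Its inverse has bounded derivative, so it extends to a Lipschitz map $\overline D\to X$. Since $D'$ and $F^{-1}(D')$ are dense, this extension is inverse to $F$.
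\end{proof}

The curvature identity in Step 3 below is the time-symmetric case of the Schoen--Yau identity for Jang's equation \cite{SY2}. Asymptotically affine minimal graphs were used by Wang--Zhang \cite{WZ} to study the stability of the smooth positive mass theorem.

\begin{proof}[Proof of Theorem \ref{PMT}]
Lemma \ref{approx} and Theorem \ref{smooth} give $m(g)\ge0$. Suppose $m(g)=0$.

\emph{Step 1: $g$ is Ricci flat.} Let $k$ be a smooth symmetric tensor with compact support off $S\cup\Sigma$, and let $g_s=g+sk$. Solve \eqref{corr} for $g_s$ with $f=R_g-R_{g_s}$. The result is a singular manifold, so its mass is nonnegative for small $s$ of either sign. The derivative of this mass at $s=0$ is a positive multiple of $\int\langle\Ric_g,k\rangle$. Hence $\Ric_g=0$ off $S\cup\Sigma$.

In harmonic coordinates at infinity, the Einstein equation gives $g_{ij}=\delta_{ij}+c_{ij}r^{2-n}+O_\infty(r^{3/2-n})$; see \cite{Ba}. The harmonic gauge forces $c_{ij}=\frac12(\tr c)\delta_{ij}$, so $c=0$. Thus
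\[
g_{ij}-\delta_{ij}=O_\infty(r^{-p-1}),\qquad p=n-\tfrac52\in(0,n-2).
\]

\emph{Step 2: minimal graphs.} Take $(N_j,g_j)$ from Lemma \ref{approx}. If $\partial N_j\ne\emptyset$, double $N_j$ and apply Lemma \ref{corner} with $S=\emptyset$. In each end, cut off the conformal factor to $1$ on a fixed large annulus $\{r_1/2<r<r_1\}$. We obtain smooth complete manifolds $(X_j,g_j)$ without boundary and with at most two ends. They satisfy $g_j=g$ for $r\ge r_1$ in each end, and $g_j\to g$ smoothly on the ends and on compact subsets of $O$. Moreover $R_{g_j}\ge0$ off the annuli, and $R_{g_j}\ge-o(1)$ on them.

Let $b=x^1+\Lambda r^{-p}$. For $r_1$ and then $\Lambda$ large, $\Delta b\le-r^{-p-2}$ on $\{r\ge r_1\}$ and $\min_{r=r_1}b>\max_{r=2r_1}b$. Since $\nabla b$ is bounded and $\nabla^2b=O(r^{-p-2})$, for a small fixed $\epsilon>0$ the function $\epsilon b$ is a supersolution of the minimal surface equation there.

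The Dirichlet problem for this equation is solvable on smooth compact strictly mean convex domains, and local height bounds imply interior derivative bounds; see \cite{Sp} and \cite[Section 3]{WZ}. Solve it on the part of $X_j$ inside large coordinate spheres, with boundary values $\epsilon x^1$. The solution $f$ satisfies $f\le\epsilon b$ for $r\ge r_1$. Otherwise the positive maximum of $f-\epsilon b$ is attained on $\{r=r_1\}$. Then $\max_{r=r_1}f>\max_{r=2r_1}f$, contradicting the maximum principle inside the spheres $\{r=2r_1\}$. A lower bound follows in the same way.

Letting the spheres tend to infinity, we obtain entire solutions $f_j$, locally bounded uniformly in $j$, with $|f_j-\epsilon x^1|\le\epsilon\Lambda r^{-p}$ in the ends. The gradient estimate on unit balls, followed by scaled elliptic estimates, gives $f_j-\epsilon x^1=O_\infty(r^{-p})$ uniformly in $j$. A subsequence converges smoothly on compact subsets of $O$ to a function $f$.

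\emph{Step 3: $\nabla^2f=0$.} Let $\bar g_j=g_j+df_j^2$ and $\Theta=(1+|\nabla f_j|^2)^{-1/2}$. The graph has second fundamental form $B_j=\Theta\nabla^2f_j$. The Gauss equation and the Jacobi equation for $\Theta$ give
\[
R_{\bar g_j}-2\Theta^{-1}\Delta_{\bar g_j}\Theta=R_{g_j}+|B_j|^2 .
\]
Put $\vartheta=(\sqrt{1+\epsilon^2}\,\Theta)^{2/(n-1)}$ and $\hat g_j=\vartheta\bar g_j$. Applying \eqref{conf} with $u$ a multiple of $\Theta^{2/a}$, and noting that $2/a<1$, we get
\[
R_{\hat g_j}\ge\vartheta^{-1}\big(R_{g_j}+|B_j|^2\big).
\]
In each end $\hat g_j$ differs from a constant metric by $O_\infty(r^{3/2-n})$, so it is asymptotically flat with zero mass.

Suppose $\nabla^2f\not\equiv0$. Then for large $j$ we have $R_{\hat g_j}\ge q_j:=\zeta-\epsilon_j\zeta'$, where $\epsilon_j\to0$, $0\le\zeta\in C_c^\infty(O)$ is fixed and nonzero, and $\zeta'$ is a fixed cutoff around the annuli. The Sobolev inequality \eqref{sob} holds for $\hat g_j$, uniformly in $j$, on each end and on a fixed connected domain in $O$ containing the first end and $\supp\zeta$. So for large $j$ the operator $-a\Delta+q_j$ is coercive, and there is a positive solution of $-a\Delta u+q_ju=0$ tending to $1$ at infinity. The same inequality, applied to $u-1$, gives
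\[
1+\int\zeta'u^2\le C\int\big(|\nabla u|^2+\zeta u^2\big).
\]
Hence $\int q_ju=\int(a|\nabla u|^2+q_ju^2)>0$ for large $j$. The metric $u^{4/(n-2)}\hat g_j$ then has $R\ge0$, and the sum of its masses is negative. This contradicts Theorem \ref{smooth}.

Applying Steps 2 and 3 to each coordinate and dividing by $\epsilon$, we obtain $F:O\to\R^n$ with $\nabla^2F=0$ and $F-x\to0$ in $C^1$. Since $O$ is connected, $F$ is a local isometry. If $\Sigma=\emptyset$, then $O=N\setminus S$, $F$ extends to a Lipschitz map on $N$, and Lemma \ref{ext} applies.
\end{proof}

\section{The inequality part}

As in \cite{MM,Zh}, we pass to the double. When $S$ meets $\Sigma$, the collar must be chosen with some care.

\begin{lemma}\label{double}
Let $(M,g)$ be as in Theorem \ref{main}. The double $N=M\cup_\Sigma M'$ has a smooth structure in which, with the reflected metric, it is a singular manifold with corner $\Sigma$ and singular set $S\cup S'$. The inclusion of $M$ is bi-Lipschitz, and is a smooth embedding off $S\cap\Sigma$.
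\end{lemma}

\begin{proof}
Take a smooth collar $(x,t)$. Let $Y_0$ be the bounded tangent field on $\Sigma\setminus S$ for which $\partial_t+Y_0$ is normal to $\Sigma$. Embed $\Sigma$ in a Euclidean space, with nearest point projection $\pi$. Using a finite atlas and a partition of unity, let $Y(\cdot,t)$ be the mollification of $Y_0$ at scale $\Lambda t$. Define
\[
\Psi(x,t)=\big(\pi(x+tY(x,t)),\,t\big).
\]
In charts, the first derivatives of $tY$ are convolutions of $Y_0$ with fixed kernels at scale $\Lambda t$. They are therefore bounded, and they are continuous or $C^{0,\alpha}$ up to $t=0$ wherever $Y_0$ is. Moreover $|\partial_x(tY)|\le C/\Lambda$. So for large $\Lambda$, $\Psi$ is a bi-Lipschitz homeomorphism of a short collar, and a diffeomorphism off $S\cap\Sigma$.

The metric $\Psi^*g$ has the same type of regularity as $g$ near each $S^k$, and its mixed components vanish on $\Sigma\setminus S$. Reflection in $t$ therefore preserves that regularity, and gives a metric continuous off $S\cup S'$. Finally, $H_+=H\le-H=H_-$.
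\end{proof}

\begin{proof}[Proof of the inequality part of Theorem \ref{main}]
Apply Lemma \ref{approx} to the double $N$. Let $X_j$ be obtained from $N_j$ by removing the part of the end of $M'$ beyond a large coordinate sphere. All of $\partial X_j$ has $H<0$, so $(X_j,g_j)$ satisfies \eqref{PI} by Theorem \ref{smooth}. Since the masses converge, it suffices to prove
\begin{equation}\label{lsc}
A(g)\le\liminf_{j\to\infty}A(X_j,g_j).
\end{equation}
As $g_j$ is smooth, there is a compactly supported Lipschitz function $0\le f_j\le1$ on $X_j$, equal to $1$ on $\partial X_j$, with $\int|\nabla f_j|\,d\mu_{g_j}\le A(X_j,g_j)+1/j$. Extend it by $1$ to $N$. Take $\eta$ as in \eqref{eta} for $S\cup S'$, with $p=1$. For $x\in M$ with mirror image $x'$, put
\[
\bar f_j(x)=1+(\eta f_j)(x)-(\eta f_j)(x').
\]
This function has compact support and equals $1$ on $\Sigma$. By the coarea formula, and since $g_j\to g$ uniformly on $\supp\eta$,
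\[
A(g)\le\int_M|\nabla\bar f_j|\le\int_N|\nabla(\eta f_j)|\le\int_N|\nabla\eta|+(1+o(1))\big(A(X_j,g_j)+1/j\big).
\]
The first term on the right is arbitrarily small, which proves \eqref{lsc}.
\end{proof}

\begin{remark}
The same argument shows that every mass of a singular manifold with several ends is positive. Indeed, $\int|\nabla f|$ has a positive lower bound among functions equal to $0$ far out in one end and to $1$ far out in another. So the assumption of one end in Theorem \ref{PMT} is no restriction.
\end{remark}

\section{The rigidity part}

We first extend Bray's mass-capacity inequality \cite[Theorem 9]{Br}.

\begin{definition}[capacity]
Let $(M,g)$ be as in Theorem \ref{main}, and let $w$ be the weakly harmonic function with $w=1$ on $\Sigma$ and $w\to0$ at infinity. The \emph{capacity} $\mathcal C(g)>0$ is defined by $w=\mathcal C(g)r^{2-n}+o(r^{2-n})$.
\end{definition}

The function $w$ is continuous on $M$, and $0<w<1$ off $\Sigma$. Up to the boundary, it is smooth off $S$, and is $C^{1,\theta}$ where $g$ is H\"older continuous.

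\begin{lemma}[Mass-capacity inequality]\label{MC}
We have $m(g)\ge\mathcal C(g)$. If equality holds, then $(M,g)$ is a Schwarzschild exterior in the sense of Theorem \ref{main}.
\end{lemma}

\begin{proof}
On the double $N$, let $u=1-w/2$ on $M$ and $u=w/2$ on $M'$. This function is positive, and it is weakly harmonic by odd reflection. Put $\tilde g=u^{4/(n-2)}g$. In the inverted coordinates $x/|x|^2$, the end of $M'$ becomes a punctured ball on which $\tilde g$ is uniformly Euclidean. Add the puncture as a singular set of type (A). We obtain a singular manifold with one end and mass $m(g)-\mathcal C(g)$. Theorem \ref{PMT} gives the inequality.

Suppose equality holds. Theorem \ref{PMT} gives a local isometry $F:(O,\tilde g)\to\R^n$, where $O=M\setminus(S\cup\Sigma)$, and $F$ extends to a Lipschitz map on $M$. It also shows that $\tilde g$ is Ricci flat on the mirror image of $O$. This means that $\psi^{-2}\tilde g$ is Ricci flat on $O$, where
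\[
\psi=\Big(\frac{2-w}{w}\Big)^{\frac2{n-2}} .
\]
With derivatives taken in the flat metric $\tilde g$, this reads
\[
(n-2)\nabla^2\psi+\big(\Delta\psi-(n-1)\psi^{-1}|\nabla\psi|^2\big)\tilde g=0 .
\]
So $\nabla^2\psi=c\tilde g$ for a function $c$, which is constant by flatness, and $|\nabla\psi|^2=2c\psi$. Since $\psi$ is not constant, $c>0$. As $O$ is connected, after translating $F$ we have $\psi=|F|^2/r_0^2$ for some $r_0>0$. By continuity this holds on all of $M$.

Thus $|F|=r_0$ on $\Sigma$ and $|F|>r_0$ elsewhere. By Lemma \ref{ext}, $F$ is a bi-Lipschitz homeomorphism onto $\{|x|\ge r_0\}$, and
\[
g=\Big(1-\frac w2\Big)^{-\frac4{n-2}}F^*\delta=F^*\Big[\Big(1+\frac{r_0^{n-2}}{|x|^{n-2}}\Big)^{\frac4{n-2}}\delta\Big].
\]
In coordinates $\partial_i\partial_jF=\Gamma^k_{ij}(\tilde g)\partial_kF$ on $O$. So $F$ is smooth up to $\Sigma\setminus S$. If $g$ is Lipschitz, then $\partial^2F$ is bounded off $S$, and $F$ is a $C^{1,1}$ diffeomorphism.
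\end{proof}

\begin{proof}[Proof of the rigidity part of Theorem \ref{main}]
For small $s>0$ let $g_s=(1+sw)^{4/(n-2)}g$. Since $\partial_\nu w\le0$ on $\Sigma\setminus S$, the inequality part applies to $g_s$. Its mass is $m(g)+2s\,\mathcal C(g)$.

The quantity $\mathcal A_{g_s}(E)$ is the perimeter of $E\cup M'$ in the double, so it is lower semicontinuous in $E$. Large coordinate spheres are mean convex, uniformly in $s$. Hence $\mathcal A_{g_s}$ has a minimizer $E_s$ in a fixed compact set. We have
\[
\mathcal A_g(E_s)\le A(g_s)\le(1+s)^{1+\beta}|\Sigma|_g .
\]
Since $\Sigma$ is strictly outer-minimizing, compactness and lower semicontinuity give $|E_s|\to0$ as $s\to0$. By lower semicontinuity again, $\partial^*(E_s\cup M')$ has $g$-area at least $|\Sigma|_g-o(1)$ in each neighborhood of $\Sigma$. As $w\ge0$ is continuous and equals $1$ on $\Sigma$,
\[
A(g_s)\ge\mathcal A_g(E_s)+(1+\beta)s\int_{\partial^*(E_s\cup M')}w\ge|\Sigma|_g\big(1+(1+\beta)s-o(s)\big).
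\]
Now $(1+\beta)\frac{n-2}{n-1}=2$, and equality holds in \eqref{PI} for $g$. So \eqref{PI} for $g_s$ gives
\[
m(g)+2s\,\mathcal C(g)\ge m(g)\big(1+2s-o(s)\big).
\]
Thus $\mathcal C(g)\ge m(g)$, and Lemma \ref{MC} completes the proof.
\end{proof}

\section{The sharpness part}

We replace the core of a negative mass Schwarzschild metric by many smaller cores, and then iterate. In this section balls are Euclidean, and so are Laplacians unless a metric is indicated.

Fix a cutoff $\chi$ equal to $1$ on $B_{4/3}$ and to $0$ outside $B_{5/3}$. Fix also a smooth radial superharmonic function $\varphi$ on $\R^n\setminus\{0\}$ with
\[
\varphi=c_0-|x|^{2-n}\text{ on }B_{5/4},\qquad\Delta\varphi<0\text{ for }\tfrac43\le|x|\le\tfrac53,\qquad\varphi=0\text{ outside }B_2 .
\]
One obtains $\varphi$ by subtracting $|x|^{2-n}$ from the potential of a radial probability density.

\begin{lemma}\label{charges}
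For a large integer $J$, put $\ell=J^{-1/(n-1)}$, $L=\log(1/\ell)$ and $\varrho=\ell/L^2$. There are $c\ell$-separated points $x_1,\dots,x_J$ on the unit sphere, and a smooth superharmonic function $p$ on $\R^n\setminus\{x_1,\dots,x_J\}$, such that:
\begin{enumerate}
\item $p=1-|x|^{2-n}$ outside $B_2$;
\item $p=e_J-c_J|x-x_i|^{2-n}$ on $B_\varrho(x_i)$, where $|e_J|\le C\ell L$ and $Jc_J\to1$ as $J\to\infty$;
\item $|p-(1-|x|^{2-n})_+|\le\ell L^{2n}$ outside these balls.
\end{enumerate}
\end{lemma}

\begin{proof}
Divide the sphere into $J$ cells of equal area and diameter at most $C\ell$ \cite{FS}. Each cell is within distance $\ell$ of only boundedly many others. So we can successively choose $c\ell$-separated points $x_i$, one in each cell. Let $P_J=J^{-1}\sum|x-x_i|^{2-n}$, and let $P=\min\{1,|x|^{2-n}\}$ be the potential of the normalized surface measure. If $x_i$ is the nearest of these points to $x\in B_2$, then
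\begin{equation}\label{quad}
\big|P_J(x)-J^{-1}|x-x_i|^{2-n}-P(x)\big|\le C\ell L .
\end{equation}
Indeed, the cells within distance $C\ell$ of $x$ contribute $O(\ell)$. A cell at a larger distance $r$ contributes $O(\ell^nr^{1-n})$, which gives $O(\ell)$ for each dyadic range of $r$. Similarly, $P_J-P=O(\ell)$ in $C^2$ on $\supp\nabla\chi$. So for $\tau=C\ell$ with $C$ large, the function
\[
p_1=1-|x|^{2-n}+(1+\tau)\chi\,(|x|^{2-n}-P_J)+\tau\varphi
\]
is superharmonic off the $x_i$. On $B_{5/4}$ it equals $1+\tau c_0-(1+\tau)P_J$, so it is smooth at the origin.

On $B_{c\ell/2}(x_i)$ write $p_1=q_i-(1+\tau)J^{-1}|x-x_i|^{2-n}$. The function $q_i$ is harmonic, and $|q_i|\le C\ell L$ by \eqref{quad}. With $y=(x-x_i)/\varrho$, replace $q_i$ by $(1-\chi(y))q_i+C'\ell L\varphi(y)$. This is superharmonic off $x_i$ for a large fixed $C'$. The resulting function $p$ satisfies (1) and (2), with $e_J=C'c_0\ell L$ and $Jc_J=1+\tau+C'L^{5-2n}$. Property (3) follows from \eqref{quad}, since $J^{-1}\varrho^{2-n}=\ell L^{2n-4}$.
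\end{proof}

For $0<\eta<1$ put $\gamma_\eta=\big(1-\eta(3/|x|)^{n-2}\big)^{4/(n-2)}\delta$. This is a Schwarzschild metric of negative mass.

\begin{lemma}\label{neg}
In each of the cases {\rm(A$'$)} and {\rm(B$'$)}, there is an $L^\infty$ metric on $\R^n$ which is smooth with $R\ge0$ off a Cantor set $S\subset B_3$, and equals some $\gamma_\eta$ outside $B_3$.
\end{lemma}

\begin{proof}
Let $b>2\ell L^{2n}$ and $0<\eta'<1$, and define
\[
\eta=\frac{3^{2-n}}{1+b},\qquad r^{n-2}=\frac{c_J}{\eta'(b+e_J)},\qquad\theta=\Big(\frac{b+e_J}{1+b}\Big)^{\frac2{n-2}}<1,\qquad\lambda=\frac{\theta r}3 .
\]
Then
\begin{equation}\label{ratio}
\lambda^{n-2}=\frac\eta{\eta'}\cdot\frac{b+e_J}{1+b}\,c_J .
\end{equation}
Suppose $2r<\varrho$. On $\overline B_3\setminus\bigcup B_r(x_i)$ the function $b+p$ is positive, and the metric $\big(\frac{b+p}{1+b}\big)^{4/(n-2)}\delta$ has $R\ge0$. It equals $\gamma_\eta$ near $\partial B_3$. Near $\partial B_r(x_i)$ it equals
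\[
\theta^2\big(1-\eta'(r/|x-x_i|)^{n-2}\big)^{\frac4{n-2}}\delta .
\]
Push it forward by a radial diffeomorphism about each $x_i$ which is the identity outside $B_{2r}(x_i)$ and is the dilation by $\theta$ near $\partial B_r(x_i)$. We obtain a metric on $\overline B_3\setminus\bigcup B_{3\lambda}(x_i)$ whose coefficient matrix near the $i$-th hole is $\gamma_{\eta'}((x-x_i)/\lambda)$. Call this a \emph{block from $\eta$ to $\eta'$}.

Suppose we are given blocks from $\eta_k$ to $\eta_{k+1}$, for $k\ge1$. Fill each hole of the first block with the coefficient matrix of the second, composed with $(x-x_i)/\lambda_1$, and continue in this way. Use $\gamma_{\eta_1}$ outside $B_3$. Each piece is homothetic to a block, and the pieces fit smoothly. We obtain a smooth metric with $R\ge0$ off a Cantor set $S$.

For (A$'$), use a single block, with $b=\ell L^{3n}$ and $\eta'=\eta$. Then $r^{n-2}\le C\ell^{n-2}L^{-3n}$, so $2r<\varrho$ for large $J$. The coefficient matrices range over a compact set of positive definite matrices, so the metric is $L^\infty$. By \eqref{ratio}, $\lambda^{n-2}$ is comparable to $\ell^nL^{3n}$. The set $S$ is self-similar with disjoint pieces, and its Hausdorff and Minkowski dimensions equal
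\[
\frac{\log J}{\log(1/\lambda)}=\frac{(n-1)(n-2)L}{nL+O(\log L)} .
\]
As $J\to\infty$ this tends to $\frac{(n-1)(n-2)}n=n-3+\frac2n$.

For (B$'$), take $b_k=1+\sqrt k$ and $\eta_k=3^{2-n}/(1+b_k)$. Choose $J_k$ so large that $2r<\varrho$ and, by \eqref{ratio},
\[
J_k\lambda_k^{n-2}\le\frac{\eta_k}{\eta_{k+1}}\Big(1-\frac1{2b_k}\Big).
\]
Then $\prod_{j\le k}J_j\lambda_j^{n-2}\le C\sqrt k\,e^{-c\sqrt k}\to0$, so $\Hm^{n-2}(S)=0$. In the $k$-th block, both $\frac{b+p}{1+b}$ and $\theta$ are $1+O(1/b_k)$. The radial diffeomorphisms can thus be chosen with derivative $\mathrm{Id}+O(1/b_k)$, and the coefficient matrix is $\delta+O(1/b_k)$. So the metric extends continuously by $\delta$ on $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The last assertion is Lemma \ref{neg}. Let $g_2=(1+|x|^{2-n})^{4/(n-2)}\delta$ be the Schwarzschild metric of mass $2$ on $M$. Its capacity is $2$; let $w$ be its capacity potential. Given a probability measure $\mu$ with compact support in $M\setminus\Sigma$, solve
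\[
-\Delta_{g_2}P=(n-2)\omega_{n-1}\mu,\qquad\partial_\nu P=0\text{ on }\Sigma,\qquad P\to0\text{ at infinity}.
\]
Suppose $P$ is bounded, and put $g=(1-\epsilon P)^{4/(n-2)}g_2$ for small $\epsilon>0$. Then $R_g=0$ off $\supp\mu$, $\Sigma$ is minimal, and $m(g)=2-2\epsilon$. By Green's identity the mean of $P$ over $\Sigma$ is $\frac12\int w\,d\mu$. Since $\int w\,d\mu<1$,
\begin{equation}\label{fail}
\frac12\Big(\frac{|\Sigma|_g}{\omega_{n-1}}\Big)^{\frac{n-2}{n-1}}=2-2\epsilon\int w\,d\mu+O(\epsilon^2)>m(g).
\end{equation}
Let $\omega$ be the pullback of the area form of $(\Sigma,g)$ under radial projection. This is a closed form. Put $s=\min\{|x|-1,1\}$. The Neumann condition gives $|P(x)-P(x/|x|)|\le Cs^2$, and so
\[
|\omega|_g\le(1-cs^2)(1+C\epsilon s^2)<1\quad\text{off }\Sigma .
\]
By Stokes' theorem $\Sigma$ is strictly outer-minimizing. Thus \eqref{PI} fails.

For (C$'$) with $\alpha<1$, Frostman's lemma gives a measure $\mu$ on $S$ with $\mu(B_r(x))\le Cr^{n-2+\alpha}$, and the potential of such a measure is $C^{0,\alpha}$. For $\alpha=1$ take the normalized area measure of $S$, whose potential is Lipschitz.

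For (A$'$) and (B$'$), take $\mu$ smooth and supported in $B_1(q)$, and write $g=u^{4/(n-2)}\delta$. Replace $u$ by
\[
\tilde u=u+\chi(x-q)(1-u)+\tau\varphi(x-q).
\]
Fix $\tau>0$ small, then take $|q|$ large and $\epsilon$ small. Then $u-1$ is so small in $C^2(B_2(q))$ that $\tilde u$ is superharmonic off $q$. On $B_{5/4}(q)$ we have $\tilde u=1+\tau c_0-\tau|x-q|^{2-n}$. Let $\eta$ be as in Lemma \ref{neg}, and define $r<1$ by $\tau r^{2-n}=\eta(1+\tau c_0)$. Use $\tilde u^{4/(n-2)}\delta$ outside $B_r(q)$, and fill $B_r(q)$ with the matching homothetic copy of the metric of Lemma \ref{neg} on $B_3$.

The new metric has the required regularity and singular set, and $R\ge0$ off that set. It equals $g$ outside $B_2(q)$, so \eqref{fail} still holds. On $B_2(q)$ it is bounded below by $c\delta$, with $c$ independent of $q$, and so $|\omega|\le C|q|^{1-n}<1$ there. Hence $\Sigma$ is still strictly outer-minimizing.
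\end{proof}

\end{document}
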